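# Unification nets in linear time: sharing the leaps

Claude

*Autonomous unpublished manuscript*

Hughes's unification nets are canonical proof nets for MLL1 (first-order multiplicative linear logic without units) which omit existential witnesses. Their correctness was known to be decidable in quadratic time. We show that linear time suffices, and that a sequent proof with most general witnesses can be recovered within the same bound. This holds with cuts, and with or without the mix rule.

A net of size $n$ can have order $n^2$ leaps, so the algorithm never builds the correctness graph. It applies switchings to the dag of the unifier instead. With mix, linear-time sequentialization improves the known bound even for propositional nets.

We also extend the Canonicity Theorem to proofs with cut and mix, with a tight bound on the number of rule commutations. Finally, we show that combinatorial proofs for classical first-order logic can be verified in linear time.

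## 1 Introduction

Proof nets for MLL can be checked in linear time [Gue11, MO06]. Unification nets [Hug18] extend them to first order. A unification net consists only of a sequent and a pairing of its atoms. For example, there is one on

$$\forall y_1\cdots\forall y_k\,\exists x_1\cdots\exists x_k\;\Big(\bar P\big(g(y_1,\dots,y_k),\,x_1,\dots,x_{k-1}\big)\ ⅋\ P(x_1,\dots,x_k)\Big),$$

pairing its two atoms. To check a net, one unifies the paired atoms, draws a *leap* $\exists x\to\forall y$ whenever the most general unifier (mgu) puts $y$ into the value of $x$, and tests the switchings of the resulting graph. Hughes proved that this takes quadratic time [Hug18, Theorems 1 and 5].

No algorithm that draws the leaps can do better. In the example every $x_i$ receives the value $g(y_1,\dots,y_k)$, so a net of size $O(k)$ has $k^2$ leaps.

### 1.1 Correctness and sequentialization are linear time

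A proof in ***shared form*** is a tree of rules, each pointing to the part of the conclusion that it introduces, with witnesses given by pointers into a dag of terms. Some sharing is necessary, since fully written proofs can be exponentially larger than their nets [Hug18]. The other terms below are defined in Section 2.

**Theorem 1 (Linear time).** *Let $\lambda$ be a linking on an MLL1 sequent of size $n$, possibly with cuts. In deterministic time $O(n)$ one can:*

1. *decide whether $\lambda$ is correct, and whether it is mix-correct;*
2. *if it is mix-correct, construct in shared form a proof which translates to $\lambda$ and has most general witnesses. If $\lambda$ is correct, this proof has no mix.*

The bound is optimal, since the input must be read. We use a unit-cost RAM with logarithmic word size, the usual model for linear-time MLL correctness. Symbols are integers of magnitude $O(n)$.

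Together with linear-time cut elimination for nets [Hug18, Theorem 9], Theorem 1 normalizes mix-free sequent proofs in shared form in linear time: translate, normalize, sequentialize. Appendix A shows that one difference from MLL remains. With a binary function symbol, correctness is P-complete rather than NL-complete.

### 1.2 Canonicity and combinatorial proofs

Hughes's Canonicity Theorem says that two cut-free, mix-free proofs have the same net exactly when they are related by rule commutations and re-witnessing. Theorem 3 removes both restrictions and shows that the number of commutations needed is $\Theta(n^2)$ in the worst case. Theorem 1 then computes a canonical representative of each equivalence class in linear time.

Unification nets were designed as a step towards first-order combinatorial proofs, which are known to be verifiable in polynomial time [Hug19]. Theorem 4 reduces this to linear time in the size of the formulas involved.

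### 1.3 The algorithm in outline

1. *Share.* Compute the mgu as a dag and insert it between the existential and universal quantifiers, switching each of its nodes like a ⅋ (Section 3).
2. *Split.* Convert the result to a graph with a perfect matching. One depth-first search either detects an alternating cycle or takes the graph apart along matching edges (Section 4).
3. *Read off.* The decomposition is a sequent proof (Section 5).

### 1.4 Related work

The switching criterion is due to Danos and Regnier [DR89], and its connection with perfect matchings to Retoré [Ret03]. We use Nguyễn's version of that connection, *graphification* [Ngu20]. For propositional MLL with mix, Nguyễn obtained linear-time correctness and $O(n\log^2 n\,(\log\log n)^2)$ sequentialization. Theorem 1 makes the latter linear.

The search in Section 4 is a version of the unique-matching test of Gabow, Kaplan and Tarjan [GKT01]. Babenko [Bab06] extended that test to skew-symmetric graphs, and extracted in linear time a decomposition closely related to ours. We claim no novelty for the search itself. We give a direct proof that its output has the form needed for a sequent proof.

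Sequentialization of unification nets with mix, without our time bound, appears in [HSW21]. Acclavio and Manara [AM26] prove canonicity results for a richer calculus containing mix. Additive unification nets are studied in [HHS19]. We treat neither additives nor units.

## 2 MLL1 with cut and mix

### 2.1 Sequents and rules

Formulas are built from atoms $P\vec t$ by $\otimes$, ⅋, $\forall$ and $\exists$, and $\bar A$ is the De Morgan dual of $A$. A ***cut*** $[A,\bar A]$ is a root with two dual formulas as children. It binds all their free variables. A ***sequent*** is a non-empty forest of formulas and cuts.

After a linear-time renaming, bound variables are distinct from each other and from free variables. A variable is ***universal*** if bound by $\forall$, and ***existential*** if bound by $\exists$ or a cut. Write $\beta(x)$ for the binder of an existential variable $x$.

The rules are mix and those of [Hug18], including its extended cut rule, in which $\rho$ substitutes terms for the free variables of $A$:

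$$\frac{}{P\vec t,\ \bar P\vec t}\qquad
\frac{\Gamma,A,B}{\Gamma,A⅋B}\qquad
\frac{\Gamma,A[x\mapsto t]}{\Gamma,\exists xA}\qquad
\frac{\Gamma,A}{\Gamma,\forall yA}\ (y\text{ not free in }\Gamma)$$

$$\frac{\Gamma,A\qquad B,\Delta}{\Gamma,A\otimes B,\Delta}\qquad
\frac{\Gamma,A\rho\qquad \bar A\rho,\Delta}{\Gamma,[A,\bar A],\Delta}\qquad
\frac{\Gamma\qquad\Delta}{\Gamma,\Delta}\ \text{mix}$$

The term substituted for an existential variable is its ***witness***. We name the variables of a proof so that witnesses contain no existential variable, and each universal variable occurs free only above its own rule.

### 2.2 Unification nets

A ***linking*** partitions the atom occurrences of a sequent into ***links***, pairs with dual predicate symbols. A proof ***translates*** to the linking given by its axioms.

A ***unifier*** assigns terms to the existential variables so that linked atoms have equal arguments. All other variables are treated as constants. We write $\sigma$ for the mgu, and use fresh variables for the parameters in its values.

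A ***switched digraph*** is a loopless directed multigraph in which some vertices of in-degree two are designated ***tensors***. A ***switching*** keeps both arcs into each tensor and exactly one arc into every other vertex of positive in-degree, and then forgets directions. A ***switching cycle*** is a cycle in some switching. Equivalently, it is an undirected cycle that never uses two arcs into the same non-tensor vertex. Cycles of length two are allowed.

A unifiable linking $\lambda$ has a switched digraph $G(\lambda)$:

- Its vertices, the ***rule vertices***, are the links, connectives, quantifiers and cuts. The tensors are the $\otimes$s and cuts.
- Each formula occurrence with a parent gives a ***tree arc*** to that parent. The arc starts at its main connective or quantifier, or at its link if it is an atom.
- There is a ***leap*** $\beta(x)\to\forall y$ whenever $y$ occurs in $\sigma(x)$.

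A linking is ***mix-correct*** if it is unifiable and every switching is a forest. It is ***correct***, or a ***unification net***, if every switching is moreover a tree.

This is Hughes's criterion. His graph has an edge for each link and encodes a cut as $\exists\vec x(A\otimes\bar A)$. We have contracted the link edges and the edges from that $\otimes$ through $\exists\vec x$, all of which belong to every switching.

### 2.3 Skeletons

A ***skeleton*** is a derivation in which terms, and the side condition on $\forall$, are ignored. Every proof has a skeleton, and every skeleton has a linking. We identify each rule other than mix with the rule vertex it introduces.

Say that $u$ is ***above*** $v$ if $u$ belongs to the derivation of a hypothesis of $v$. A skeleton is ***admissible*** if its linking $\lambda$ is unifiable and $u$ is above $v$ for every arc $u\to v$ of $G(\lambda)$. For tree arcs this is automatic.

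**Lemma 1.** *The skeleton of a proof is admissible. Conversely, an admissible skeleton becomes a proof when each existential variable $x$ is given the witness $\sigma(x)$.*

*Proof.* The witnesses of a proof form a unifier, hence an instance of $\sigma$. If $y$ occurs in $\sigma(x)$, then $x$ is not vacuous and $y$ occurs in its witness. So $y$ is free in a hypothesis of $\beta(x)$, which puts $\beta(x)$ above $\forall y$.

Conversely, insert the witnesses $\sigma(x)$ in an admissible skeleton. The axioms are well formed because $\sigma$ is a unifier. If $\beta(x)$ is below $\forall y$, admissibility shows that $y$ does not occur in $\sigma(x)$. Hence no substitution captures a variable. The context of the rule $\forall y$ lies outside the scope of $\forall y$, and has received only terms $\sigma(x)$ with $\beta(x)$ below that rule. So $y$ is not free in it. □

**Lemma 2.** *If $\lambda$ has an admissible skeleton with $m$ mixes, then every switching of $G(\lambda)$ is a forest with $m+1$ components.*

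*Proof.* Fix a switching and use induction on subskeletons, restricting the switching to their vertices. By admissibility, every arc into a subskeleton starts inside it, and no arc joins the two hypotheses of a binary rule. An axiom is a single vertex. A unary rule adds a pendant vertex. A tensor joins two disjoint forests through a new vertex. A mix takes their disjoint union. □

## 3 Sharing the leaps

We use linear unification in the following form [PW78]. Represent a system of equations by a dag with one node per variable. In linear time one can either find that it has no unifier, or compute an acyclic quotient of the dag in which the class of each variable unfolds to its value under the mgu.

Apply this to the equations of $\lambda$, with a node for every existential variable, vacuous or not. Let $D$ be the part of the quotient reachable from the classes $[x]$ of existential variables. Its vertices are the ***term nodes***, and its arcs run from a term to its arguments. A universal variable $y$ labels at most one term node $[y]$.

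The ***shared graph*** $H(\lambda)$ is obtained from the rule vertices and tree arcs by adding:

- the dag $D$, whose nodes are not tensors;
- an arc $\beta(x)\to[x]$ for each existential variable $x$;
- an arc $[y]\to\forall y$ whenever $[y]$ is in $D$.

It is built in time $O(n)$. There is a leap $u\to v$ exactly when a directed path leads from $u$ to $v$ through a non-empty sequence of term nodes. In the opening example, the $k^2$ leaps become $k$ arcs into the node $g$ and $k$ paths out of it.

**Lemma 3.** *If $H(\lambda)$ has a switching cycle, so does $G(\lambda)$.*

*Proof.* Take a switching of $H(\lambda)$ containing a cycle. It keeps exactly one arc into each term node. Since $D$ is acyclic, following these arcs backwards from a term node $d$ ends at a binder $r(d)$. So these arcs form a forest, each component of which contains exactly one rule vertex.

Contract this forest. A kept arc $[y]\to\forall y$ becomes $r([y])\to\forall y$, which is a leap. The result is therefore a switching of $G(\lambda)$. Contracting a forest preserves the number of components and the difference between the numbers of edges and vertices, so this switching still has a cycle. □

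## 4 Splitting theorem

Let $K$ be a loopless multigraph with a perfect matching. Write $v'$ for the mate of $v$, and assume that mates are joined only by their matching edge. A path or cycle is ***alternating*** if it repeats no vertex and its edges are alternately in and out of the matching.

Define a ***splitting*** of a vertex set $U$, closed under mates, recursively. The empty set has an empty splitting. Otherwise a splitting consists of a partition

$$U=\{v,v'\}\sqcup U_v\sqcup U_{v'}$$

and splittings of $U_v$ and $U_{v'}$, such that $vv'$ is the only edge between $\{v\}\cup U_v$ and $\{v'\}\cup U_{v'}$. We store it as a binary tree of matching edges. Kotzig's theorem [Kot59] implies that a splitting exists when there is no alternating cycle. We need to find one quickly.

**Theorem 2 (Splitting).** *In time linear in the size of $K$, one can either establish that $K$ has an alternating cycle, or construct a splitting of its vertex set.*

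The proof is in Section 4.3.

### 4.1 The search

A ***dart*** is a non-matching edge with a chosen direction. The call Search$(b,p)$ discovers the matching edge $bb'$ from an earlier vertex $p=p(b)$, if one is given. We call $b$ a ***base***. It is ***active*** during this call and ***waiting*** afterwards, until it is ***absorbed***, if that ever happens.

The search grows a rooted forest $F$, and a set $B(b)$ for each base, its ***blossom***. Put $B^+(b)=B(b)\cup\{b'\}$.

> **Search$(b,p)$.** Add $b'$ to $F$ as a child of $p$, or as a root if no $p$ is given. Add $b$ as a child of $b'$. Set $B(b)=\{b\}$, and let $Q_b$ contain the darts leaving $b$.
>
> While $Q_b$ is non-empty, remove a dart $(u,w)$ and *examine* it:
>
> (a) If $w$ is undiscovered, call Search$(w',u)$.
>
> (b) If $w=a'$ for an active base $a$, abort the whole search.
>
> (c) If $w\in B(c)$ for a waiting base $c$, find the waiting bases $c_1,\dots,c_k=c$ with $p(c_1)\in B(b)$ and $p(c_{i+1})\in B(c_i)$. Then $b$ *absorbs* each $c_i$: add $B^+(c_i)$ to $B(b)$, and add the darts leaving $c_i'$ to $Q_b$.
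>
> (d) Otherwise do nothing.

Start a new call at an undiscovered vertex for as long as one remains. The following invariants hold by induction, provided the chain in (c) exists.

- **(I1)** The sets $B^+(b)$, for unabsorbed $b$, are closed under mates and partition the discovered vertices. Each $p(c)$ lies in the blossom of an unabsorbed base.
- **(I2)** $B(b)$ is a subtree of $F$ with top vertex $b$. The descendants of $b'$, including $b'$, are the vertices discovered during the call of $b$.
- **(I3)** When the call of $b$ ends, every dart leaving a vertex of $B(b)$ has been examined during that call, possibly in a nested call. Afterwards $B(b)$ does not change.

To see that the chain exists, we first show that $c$ is a descendant of $b$. Otherwise, as $c$ is not active, its call ended before that of $b$ began. By (I3) the dart $(w,u)$ had been examined by then, so $u$ had been discovered. This contradicts $u\in B(b)$ and (I2).

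Now let $e$ be any waiting descendant of $b$. Then $p(e)$ is $b$ or a descendant of $b$. By (I1) and (I2), the unabsorbed base whose blossom contains $p(e)$ is either $b$ or a descendant of $b$, and in the latter case it is waiting. Iterating from $c$ gives the chain.

### 4.2 The two outcomes

**Lemma 4.** *If the search aborts, then $K$ has an alternating cycle.*

*Proof.* We claim that each $z\in B(b)$ is reached from $b$ by an alternating path within $B(b)$ which, unless trivial, starts with a non-matching edge and ends with a matching edge. Write $b\leadsto z$ for this path.

Only step (c) needs checking. A new vertex $z\in B(c_i)$ is reached by

$$b\leadsto p(c_1),\ c_1',\ c_1\leadsto p(c_2),\ \dots,\ c_i',\ c_i\leadsto z.$$

To reach $c_i'$, follow $b\leadsto u$, the edge $uw$, and the reverse of $c_k\leadsto w$. Continue through $c_k'$ to $p(c_k)$, follow the reverse of $c_{k-1}\leadsto p(c_k)$, and so on, ending with the edge $c_ic_i'$. In both cases the pieces lie in disjoint sets by (I1), so no vertex is repeated.

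Suppose (b) occurs. Let $a=a_0,\dots,a_j=b$ be the active bases from $a$ onwards, so that $p(a_{i+1})\in B(a_i)$. Then

$$a',\ a_0\leadsto p(a_1),\ a_1',\ a_1\leadsto\cdots,\ a_j\leadsto u,$$

followed by the edge $ua'$, is an alternating cycle. □

Suppose the search does not abort. Call two bases ***siblings*** if they are absorbed by the same base, or if neither is ever absorbed. Each $B(b)\setminus\{b\}$ is the disjoint union of the sets $B^+(c)$ for $c$ absorbed by $b$. In particular, siblings have disjoint sets $B^+$.

**Lemma 5.** *Suppose the search does not abort.*

1. *The only edge between $B(c)$ and $c'$ is $cc'$.*
2. *If $c$ and $d$ are siblings and the call of $c$ ends first, then no edge joins $B(c)$ to $B^+(d)$.*

*Proof.* (1) Any other such edge would be examined from $B(c)$ while $c$ is active, causing an abort.

(2) Suppose $uw$ is an edge with $u\in B(c)$ and $w\in B^+(d)$. It is non-matching. The dart $(u,w)$ is examined during the call of $c$, so $w$ is discovered before that call ends. But $w$ is discovered during the call of $d$, which ends later. Hence the call of $d$ contains the call of $c$.

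As there is no abort, $w\ne d'$, so $w\in B(d)$. Moreover $w$ is not a descendant of $c'$, since otherwise the subtree $B(d)$ would contain $c'$.

By (I3), the reverse dart $(w,u)$ is examined during the call of $d$. There are three possibilities.

- *It is examined before the call of $c$.* Then $u$ is undiscovered, and (a) starts a call which discovers it at once. This must be the call of $c$, so $u=c'$, contradicting $u\in B(c)$.
- *It is examined during the call of $c$.* This is impossible, since darts examined then leave descendants of $c'$.
- *It is examined after the call of $c$.* Then $c$ has already been absorbed, or is now absorbed by (c). Either way, $c$ is absorbed by $d$ or a descendant of $d$. But $d$ can be absorbed only by a proper ancestor of $d$. So $c$ and $d$ are not siblings. □

### 4.3 Proof of the splitting theorem

*Proof of Theorem 2.* Run the search. If it aborts, apply Lemma 4. Otherwise list each family of siblings in the order in which their calls end.

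Let $c_1,\dots,c_r$ be a final segment of such a list. Split $\bigcup_i B^+(c_i)$ at the edge $c_1c_1'$, with

$$U_{c_1}=B(c_1)\setminus\{c_1\},\qquad U_{c_1'}=\bigcup_{i\ge2}B^+(c_i).$$

Lemma 5 is the required condition on edges. Continue recursively with the list of bases absorbed by $c_1$, and with $c_2,\dots,c_r$. Starting from the list of unabsorbed bases gives a splitting of the whole vertex set. One pass over the bases builds all the lists, and hence the binary tree.

In the search, each dart is queued at most once and each base is absorbed at most once. It remains to locate the blossom containing a given vertex. Give $F$ a dummy root. The blossoms $B(b)$ and singletons $\{b'\}$ of unabsorbed bases partition the discovered vertices into subtrees. We need three operations:

- add a leaf as a singleton;
- merge a subtree with the one containing the parent of its top vertex;
- find the top vertex of the subtree containing a given vertex.

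This is *incremental tree set union*, for which any sequence of $N$ operations takes time $O(N)$ on a RAM [GT85]. We use $O(1)$ operations per dart and per base. □

## 5 Proof of the linear time theorem

Define $K(\lambda)$ to be the graphification [Ngu20] of $H(\lambda)$, as follows. Each vertex $v$ becomes a matching edge $v^0v^1$. Give the two arcs into each tensor the ***sides*** $0$ and $1$, and give every other arc side $0$. An arc $u\to v$ of side $s$ becomes two non-matching edges, $u^0v^s$ and $u^1v^s$. This graph has size $O(n)$.

**Lemma 6.** *If $K(\lambda)$ has an alternating cycle, then $H(\lambda)$ has a switching cycle.*

*Proof.* The matching edges of the cycle give at least two distinct vertices of $H(\lambda)$, and its other edges give arcs joining them cyclically. These arcs are distinct, because the two edges of any one arc share an endpoint. If two of the arcs enter the same vertex $v$, one uses $v^0$ and the other $v^1$. They have different sides, so $v$ is a tensor. □

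**Lemma 7.** *A splitting of $K(\lambda)$ yields an admissible skeleton with linking $\lambda$ in linear time.*

*Proof.* Regard each step of the splitting as a partition $U=\{v\}\sqcup U_0\sqcup U_1$ of a set of vertices of $H(\lambda)$, where $U_s$ is on the side of $v^s$. Then:

- no arc joins $U_0$ and $U_1$;
- an arc of side $s$ from $U$ into $v$ starts in $U_s$;
- no arc leads from $v$ to a vertex $w\in U$, since it would join both $v^0$ and $v^1$ to the same end of $w$.

By induction from the whole vertex set, every $U$ is closed under predecessors. Its rule vertices therefore form a forest of subformulas and cuts of the conclusion, with each link standing for its two atoms.

We build a skeleton $S(U)$ of this forest. It is empty if $U$ has no rule vertex, and a mix with an empty skeleton is omitted.

- If $v$ is a term node, mix $S(U_0)$ and $S(U_1)$.
- If $v$ is a link, mix its axiom with $S(U_0)$ and $S(U_1)$.
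- If $v$ is a tensor, apply its rule to $S(U_0)$ and $S(U_1)$.
- If $v$ is a ⅋, $\exists$ or $\forall$, apply its rule to $S(U_0)$ and mix the result with $S(U_1)$.

The three properties above ensure that each rule finds its formulas in the required hypotheses. Each step takes constant time.

A leap $u\to\forall y$ comes from a directed path in $H(\lambda)$. At the step with $v=\forall y$, the set $U$ contains this path. Its last arc has side $0$, so the rest of the path lies in $U_0$. Hence $u$ is a rule of $S(U_0)$, and is above $\forall y$. □

*Proof of Theorem 1.* Run linear unification, and reject if it fails. Otherwise build $H(\lambda)$ and $K(\lambda)$, and apply Theorem 2.

If there is an alternating cycle, then $G(\lambda)$ has a switching cycle by Lemmas 6 and 3. So $\lambda$ is not mix-correct.

Otherwise Lemma 7 gives an admissible skeleton. By Lemma 2, $\lambda$ is mix-correct, and it is correct exactly when this skeleton has no mix. By Lemma 1, the pointers $[x]$ into $D$ turn the skeleton into a proof in shared form with witnesses $\sigma(x)$. Every stage takes time $O(n)$. □

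With Lemmas 1 and 2, this also shows that the mix-correct linkings are exactly the translations of proofs.

## 6 Canonicity Theorem with cut and mix

Write $u(S)$ for a skeleton ending in a unary rule $u$. Write $b(S,T)$ for one ending in a binary rule $b$ ($\otimes$, cut or mix), disregarding the order of the hypotheses. A ***commutation*** is one of the rewrites

$$u(v(S))\leftrightarrow v(u(S)),\qquad u(b(S,T))\leftrightarrow b(u(S),T),\qquad b(c(S,T),U)\leftrightarrow c(S,b(T,U)),$$

applied to a subskeleton, where both sides derive the same sequent. A commutation of proofs keeps the witnesses, and both sides must be proofs. A ***re-witnessing*** replaces a proof by another with the same skeleton. Proofs are ***equivalent*** if they are related by a sequence of these moves. Without cut and mix, these are the moves of [Hug18].

**Theorem 3 (Canonicity).** *Two proofs of a sequent of size $n$, possibly using cut and mix, are equivalent if and only if they have the same linking. In that case two re-witnessings and $O(n^2)$ commutations suffice. Some pairs require $\Omega(n^2)$ commutations.*

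Fix a unifiable linking $\lambda$. Call a skeleton on a subset of its rule vertices admissible if every arc of $G(\lambda)$ into one of its vertices starts above that vertex. The vertex set determines the conclusion. Replacing a subskeleton of an admissible skeleton by an admissible one on the same vertices preserves admissibility.

**Lemma 8.** *Let $S$ and $S'$ be admissible skeletons on the same vertices. With $O(|S|)$ commutations, passing only through admissible skeletons, we can give $S$ the same last rule as $S'$, with the same vertices in each hypothesis.*

*Proof.* Let $e$ be the last rule of $S'$. If it is an axiom, then $S=S'$. Otherwise, note that no arc leads from $e$ to a vertex of $S$.

Suppose $e$ is unary. Commute it down to the bottom of $S$. When it passes a rule $w$, the only instance of "above" that is lost is that $e$ is above $w$. There is no arc $e\to w$, so the result is an admissible skeleton.

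Suppose $e$ is binary. Let $L$ and $R$ be the vertex sets of its hypotheses in $S'$. No arc joins them. We show by induction that $O(|T|)$ commutations turn each subskeleton $T$ of $S$ into $T_L*T_R$. Here $T_L$ and $T_R$ are admissible skeletons on the vertices of $T$ in $L$ and in $R$. The rule $*$ is $e$ if $e$ is a tensor occurring in $T$, and mix otherwise. Mixes with an empty skeleton, and commutations involving them, are omitted.

Axioms are immediate. If $T=u(X)$, with $u\in L$ say, induction gives $u(X_L*X_R)$. All predecessors of $u$ lie in $X_L$, so one commutation gives $u(X_L)*X_R$.

If $T=b(X,Y)$, induction gives $b(X_L*X_R,\ Y_L*Y_R)$. There are two cases.

- *$b$ is a mix, or a tensor other than $e$.* If it is a tensor, assume it lies in $L$, so that its predecessors lie in $X_L$ and $Y_L$. At least one inner rule is a mix, say the second. Move this mix below $b$, move $b$ above the first inner rule, and move the mix onto $X_R$. This gives $b(X_L,Y_L)*\mathrm{mix}(X_R,Y_R)$.
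- *$b$ is the tensor $e$.* Its predecessors lie in $X_L$ and $Y_R$, say, and both inner rules are mixes. Move both mixes below $e$, then move each up into the opposite hypothesis. This gives $e(\mathrm{mix}(X_L,Y_L),\mathrm{mix}(X_R,Y_R))$.

Each case takes at most four commutations. The four pieces stay intact and each tensor stays below its two predecessors, so admissibility is preserved. □

*Proof of Theorem 3.* Both kinds of move preserve the linking. Conversely, take two proofs with the same linking and re-witness both by its mgu, using Lemma 1. Apply Lemma 8 to their skeletons, and recurse on the hypotheses of the common last rule. A skeleton has fewer mixes than axioms, hence $O(n)$ rules, so this uses $O(n^2)$ commutations. By Lemma 1, each intermediate skeleton is a proof with the same witnesses.

For the lower bound, take the sequent $\exists x_1\cdots\exists x_k\,\bar P\vec x,\ \exists z_1\cdots\exists z_k\,P\vec z$. One proof has every $\exists x_i$ above every $\exists z_j$, and another has the reverse. A commutation changes the order of just one pair of rules, so $k^2$ commutations are needed. □

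## 7 Combinatorial proofs can be verified in linear time

Read $\otimes$ and ⅋ as classical conjunction and disjunction. The graph $⟦A⟧$ of a formula has a vertex for each atom and each quantifier. Disjunction is disjoint union $+$. Conjunction is join $\times$, which adds all edges between its arguments. The quantifiers $\forall$ and $\exists$ take the union and the join, respectively, with a single vertex.

Thus $⟦A⟧$ is a ***cograph***: it has no induced path on four vertices. The parse tree of $A$ gives a binary ***cotree***, an expression for $⟦A⟧$ in $+$ and $\times$.

A graph homomorphism $\varphi$ is a ***skew fibration*** if, for every vertex $v$ and neighbour $w$ of $\varphi(v)$, some neighbour $u$ of $v$ has $\varphi(u)$ non-adjacent to $w$. We call $u$ a ***lifting*** of $w$ at $v$.

A ***first-order combinatorial proof*** [Hug19, HSW21] of a unit-free formula $B$ is presented by a formula $A$, a linking $\lambda$ on $A$, and a map $\varphi:⟦A⟧\to⟦B⟧$, subject to three conditions.

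- **(C1)** $\lambda$ makes $⟦A⟧$ a *fonet*. By [HSW21], this holds exactly when $\lambda$ is the translation of a proof of $A$ in MLL1 with mix.
- **(C2)** $\varphi$ sends quantifiers to quantifiers, and existential ones to existential ones. It preserves each atom up to the induced renaming of variables. It maps the quantifiers binding an atom bijectively to those binding its image.
- **(C3)** $\varphi$ is a skew fibration.

**Theorem 4 (Linear-time combinatorial proofs).** *These conditions can be decided in time $O(|A|+|B|)$.*

The graphs can have quadratically many edges, so we work with cotrees. The next characterization goes back to [Hug06]; we include a proof.

**Lemma 9.** *A map $\varphi:X\to Y$ of non-empty cographs is a skew fibration if and only if it maps every maximal clique bijectively onto a maximal clique.*

*Proof.* Assume the clique condition. Every edge extends to a maximal clique, so $\varphi$ is a homomorphism. Given $v$ and a neighbour $w$ of $\varphi(v)$, take a maximal clique $C\ni v$. Since $\varphi(C)$ is maximal, some $u\in C$ has $\varphi(u)$ non-adjacent to $w$. Then $u\ne v$, so $u$ is a lifting.

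Conversely, a skew fibration is injective on cliques. Suppose $C$ is a maximal clique but $\varphi(C)$ is not. Then the cotree of $Y$ has a node $Y_1\times Y_2$ such that $\varphi(C)$ misses $Y_2$, while $\varphi(v)\in Y_1$ for some $v\in C$. Vertices outside this node are adjacent to all of it or none of it. Hence:

$(*)$ a neighbour of $\varphi(v)$ which is non-adjacent to some vertex of $Y_2$ lies in $Y_2$.

In particular, $\varphi(C)$ is completely joined to $Y_2$. By lifting at $v$ and $(*)$, some neighbour $u$ of $v$ has $\varphi(u)\in Y_2$. Choose such a $u$ with the most neighbours in $C$. As $C$ is maximal and $u\notin C$, some $c\in C$ is non-adjacent to $u$.

Let $u^*$ be a lifting of $\varphi(u)$ at $c$. It is distinct from $u$ and non-adjacent to it. Every neighbour $c_0\in C$ of $u$ is adjacent to $u^*$, since otherwise $u,c_0,c,u^*$ would be an induced path. In particular $u^*$ is adjacent to $v$, so $\varphi(u^*)\in Y_2$ by $(*)$. But $u^*$ has more neighbours in $C$ than $u$, a contradiction. □

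*Proof of Theorem 4.* Theorem 1 decides (C1). Condition (C2) is checked by comparing each quantifier and each atom of $A$ with its image, in time proportional to its length.

For (C3), put $X=⟦A⟧$ and $Y=⟦B⟧$. From the cotree of $Y$, build in linear time a directed series-parallel network with source $s$ and sink $t$. Each vertex of $Y$ is an arc, $\times$ is series composition, and $+$ is parallel composition. The network is acyclic, and its $s$–$t$ paths are the maximal cliques of $Y$.

For $v\in X$, let $\partial v$ be the formal difference "head minus tail" of the arc $\varphi(v)$. A non-negative integer flow of value one in an acyclic network is a single path. So $\varphi$ maps a set $C$ bijectively onto a maximal clique exactly when $\sum_{v\in C}\partial v=t-s$. By Lemma 9, we must test this equation for every maximal clique $C$ of $X$.

The maximal cliques of $X_1\times X_2$ are the unions of one from each factor, and those of $X_1+X_2$ are those of either summand. All maximal cliques of a given cotree node extend to maximal cliques of $X$ by adding one common set, so they must all have the same sum. We therefore evaluate the cotree from its leaves:

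- at a leaf $v$, return $\partial v$;
- at $\times$, add the two values;
- at $+$, reject unless the two values are equal, and return that value.

Accept if the root has value $t-s$.

Represent values by lists of signed network nodes, without cancellation, and record their lengths. Addition is concatenation and takes constant time. At $+$, compare the two lists using a scratch array of counters, then discard the longer one. The cost is proportional to the length of the discarded list. Only $2|X|$ entries are ever created, so the total time is linear. □

## Appendix A. Parallel complexity depends on the function symbols

**Proposition 1.** *Fix the set of function symbols. Under logspace reductions, correctness is P-complete if some symbol has arity at least two, and NL-complete otherwise.*

*Proof.* Unifiability of term dags is P-complete [DKM84]. Naming the nodes by variables turns an instance into a system $\vec s=\vec t$. One symbol of arity at least two suffices to encode all others: write an application as the list of its arguments, headed by a free variable naming its symbol. The unique linking on $\exists\vec x\,(\bar P\vec s\ ⅋\ P\vec t)$ is correct exactly when the system is unifiable. Membership in P follows from Theorem 1.

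Now suppose all arities are at most one. MLL correctness is NL-complete [JM11], which gives hardness. For membership, let $\approx$ be the least equivalence on the term dag that contains the link equations and satisfies $f(s)\approx g(t)\Rightarrow s\approx t$.

Give weight $0$ to crossing an equation, $+1$ to moving to a parent term, and $-1$ to moving to an argument. Then $s\approx t$ exactly when some walk from $s$ to $t$ has weight zero and no prefix of negative weight. In a shortest such walk, nested balanced subwalks have different pairs of endpoints, so prefix weights are $O(n^2)$. Hence $\approx$ is in NL.

The linking is unifiable exactly when the quotient by $\approx$ has no symbol clash and no directed cycle. Leaps are given by reachability in this quotient. Hughes's *frame* construction [Hug18, §4.1] replaces each leap by a link, a $\otimes$ and a ⅋. It gives an MLL linking whose switchings are all trees exactly when those of $G(\lambda)$ are. Apply [JM11] to it, using the closure of NL under logspace Turing reductions. □
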